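\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\spl}{\operatorname{sp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\begin{document}
\title{Splitting numbers of random links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The splitting number of a link counts the crossing changes between distinct components that are needed to pull the components apart. We bound it from below using the homotopy class of one component in the complement of another. As an application, we show that the splitting number of a random closed $n$-braid of length $N$ has order $N$ with high probability, unless the closure is a knot or the braid is pure. For a symmetric random walk, the same links are only $o(N)$ band moves away from being split. We also compute exactly the splitting number of a link formed by adding one strand to a sufficiently twisted knot.
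\end{abstract}

\maketitle

\section{Introduction}

The \emph{splitting number} $\spl(L)$ of a link $L\subset S^3$ is the least number of crossing changes between distinct components, taken over all diagrams, that turn $L$ into the split union of its components. It is at most half the crossing number. The difficulty lies in bounding it from below.

J.~Batson and C.~Seed \cite{BS} obtained lower bounds from Khovanov homology, and J.~C.~Cha, S.~Friedl and M.~Powell \cite{CFP} from covering links and the Alexander polynomial. Later bounds use Blanchfield forms \cite{BFP}, signatures \cite{CCZ}, Heegaard Floer homology \cite{BG} and the four-genus \cite{Li}. These settle the problem for small links and for special families. Our main theorem gives the order of magnitude for a typical closed braid.

\begin{theorem}\label{thm:random}
Let $n\ge3$, and let $\mu$ be a finitely supported probability measure on the braid group $B_n$ whose support generates $B_n$ as a semigroup. Let $\beta_N$ be a product of $N$ independent braids with law $\mu$, and let $L_N$ be its closure. There are constants $\varepsilon,C>0$ such that, with probability at least $1-C/\sqrt N$, either $L_N$ is a knot, or $\beta_N$ is a pure braid, or
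\[
\varepsilon N\le \spl(L_N)\le CN.
\]
\end{theorem}

In the third case the splitting number is comparable to the crossing number. For a uniformly random word in the $\sigma_i^{\pm1}$, the first two cases have asymptotic probability at most $2/n+2/n!$, and they do not occur at all if $n=3$ and $N$ is odd.

The theorem has most content when $\mu$ is symmetric. Then the linking numbers have no drift, and the Alexander module has at most $n$ generators. Moreover $L_N$ can be turned into the split union of its components by $o(N)$ band moves (Proposition~\ref{prop:bands}). So no bound on the genus of a cobordism to the split link can prove Theorem~\ref{thm:random}.

The same method gives exact values. Let $F\subset B_{p+1}$ be the free group of braids in which only the last strand moves. Its generator $x_i$ takes that strand once around the $i$th strand. For $w\in F$ let $|w|$ be the word length, and let $\|w\|$ be the \emph{cancellation norm}, the least number of conjugates of the $x_i^{\pm1}$ with product $w$. This norm can be computed in polynomial time \cite{BGKM}. Write $c(\gamma)$ for the fractional Dehn twist coefficient of $\gamma\in B_p\subset B_{p+1}$.

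\begin{theorem}\label{thm:exact}
For each $p\ge2$ there is a constant $C$ with the following property. Suppose that the closure of $\gamma\in B_p$ is a knot, that $w\in F$, and that $|c(\gamma)|\ge C|w|$. Then the closure of $w\gamma\in B_{p+1}$ has splitting number exactly $\|w\|$.
\end{theorem}

Both results start from an elementary observation. If $K$ and $A$ are components of $L$, then $A$ is a product of at most $\spl(L)$ meridians in the group of $K$. D.~Koenig and A.~Tsvietkova \cite{KT} used homotopy classes in a similar way, in the complement of an unlink. Here the group of $K$ is itself random, and we need estimates that are uniform in $K$. They come from Theorem~\ref{thm:lift}, which says that when $K$ is highly twisted, a homotopy of $A$ can be chosen to cross the braid axis only rarely.

That theorem is a combinatorial analogue of the cusp area estimates of I.~Agol \cite{Ag} and M.~Lackenby \cite{La}. Its proof uses the projection axioms of M.~Bestvina, K.~Bromberg, K.~Fujiwara and A.~Sisto \cite{BBFS} and M.~Dunwoody's tracks \cite{Du}. For embedded surfaces, T.~Ito and K.~Kawamuro \cite{IK} relate twisting to intersections with the axis, and \cite{CM} treats quotients by large rotations in general. Our probabilistic argument is modelled on the theorem of S.~Gadgil and M.~Krishnapur \cite{GK} that the cancellation norm of a random word in a free group grows linearly. Planarity is essential, since stable commutator length grows only like $N/\log N$ \cite{CaM}.

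The method needs a knotted component. For pure braids it gives nothing beyond linking numbers, and we leave that case open, along with the corresponding question for the unknotting number. We also do not know how the bound of \cite{BS} grows on the links $L_N$.

\subsection*{Organisation of the paper}
Section~\ref{sec:basic} contains the homotopy bound and our conventions for braids. Section~\ref{sec:angles} introduces angles at cusps. In Section~\ref{sec:axis} we prove Theorems~\ref{thm:lift} and~\ref{thm:exact} and give an example. Theorem~\ref{thm:random} is proved in Section~\ref{sec:random}, and Section~\ref{sec:four} compares it with four-dimensional bounds.

\section{Basic observations}\label{sec:basic}

For a knot $K$ and an element $g$ of its group, let $\|g\|_K$ be the least number of meridians, of either sign, with product $g$. This depends only on the conjugacy class of $g$.

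\begin{lemma}\label{lem:homotopy}
If $K$ and $A$ are distinct components of $L$, then $\spl(L)\ge\|A\|_K$.
\end{lemma}

\begin{proof}
In a splitting sequence, only the crossing changes between $K$ and $A$ affect the sublink $K\cup A$. Each of them can be made by pushing $A$ through $K$ while $K$ stays fixed, which multiplies the class of $A$ by a meridian. At the end $A$ is null-homotopic.
\end{proof}

Consider a free product of cyclic groups of order $2$ or $\infty$, with its standard generators. A \emph{matching} of a word pairs some of its letters with inverse letters, so that no two pairs are interlaced. The next lemma is well known; see \cite{BGKM,GK}.

\begin{lemma}\label{lem:matching}
The least number of conjugates of generators and their inverses with product $g$ equals the least number of unmatched letters in a matching of any given word for $g$.
\end{lemma}

\begin{proof}
Inserting a cancelling pair of letters does not increase the second quantity. Neither does deleting such a pair: if both letters were matched elsewhere, match their partners with each other, and if only one was, leave its partner unmatched. So the second quantity depends only on $g$. A product of $k$ conjugates has a matching with $k$ unmatched letters. Conversely, deleting the unmatched letters of a matching leaves a trivial word.
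\end{proof}

By a \emph{band move} we mean an oriented saddle. The following is also standard; compare \cite{BK}.

\begin{lemma}\label{lem:pair}
The closures of the $n$-braids $\alpha b\alpha' b^{-1}\alpha''$ and $\alpha\alpha'\alpha''$ differ by $2n$ band moves.
\end{lemma}

\begin{proof}
The closure of a product of two $n$-braids is $n$ band moves from the split union of their closures. Hence both links are $n$ band moves from the split union of the closures of $\alpha''\alpha$ and $\alpha'$.
\end{proof}

Now fix $p\ge2$. Let $G=F\rtimes B_p$ be the subgroup of $B_{p+1}$ in which the last strand ends where it starts. Conjugation by $G$ permutes the $F$-conjugacy classes of $x_1,\dots,x_p$. The element $z=x_1\cdots x_p$ commutes with $B_p$, and the full twist $\Delta_p^2$ acts on $F$ as conjugation by $z^{-1}$.

Suppose that $\gamma\in B_p$ closes to a knot $K$. The complement of $K$ and its braid axis has fundamental group
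\[
\Gamma=F\rtimes\langle\gamma\rangle\subset G,
\]
in which $\gamma$ is a meridian of the axis. The group of $K$ is the quotient of $\Gamma$ by the normal closure of $\gamma$. For $g\in\Gamma$ we write $\|g\|_K$ for the norm of its image.

Let $\beta\in B_n$, and let $S\subset\{1,\dots,n\}$ have $p$ elements. The strands starting in $S$ form a braid $\beta[S]\in B_p$. If $j\notin S$, we can keep the strand starting at $j$ as well, and obtain $\beta[S,j]\in G$. To do so, we fix for each pair $(S,j)$ a motion that slides $S$ along the real axis to $\{1,\dots,p\}$ and takes $j$ to $p+1$, and we use these motions at both ends. Then $\beta[S,j]\in F\beta[S]$ and
\[
(\beta\beta')[S,j]=\beta[S,j]\,\beta'[S\beta,j\beta].
\]
Suppose that $S$ is a cycle of the permutation of $\beta$ and that $j$ lies in a cycle of length $q$. Let $K$ and $A$ be the corresponding components of the closure, and put $\gamma=\beta[S]$. Following $A$ for its $q$ turns around the axis, we see that it represents
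\begin{equation}\label{eq:a}
a=\beta[S,j]\,\beta[S,j\beta]\cdots\beta[S,j\beta^{q-1}]\in\Gamma .
\end{equation}

\section{Angles at cusps}\label{sec:angles}

All the constructions in this section depend only on $p$.

\subsection{The circle at infinity}

Give the plane with $p$ punctures a complete hyperbolic metric of finite area, so that $F$ acts on the circle at infinity $S^1$ of the hyperbolic plane. By Nielsen's theory this extends to an action of $G$ by orientation preserving homeomorphisms. We call the parabolic fixed points of $F$ \emph{cusps}. They form two $G$-orbits: the orbit $V=Fo$ of the fixed point $o$ of $z$, and the orbit $X$ of the fixed point $\xi$ of $x_1$. The stabiliser of $o$ in $G$ is $\langle z\rangle\times B_p$.

Identify $S^1\smallsetminus\{o\}$ with $\R$ using the upper half-plane, scaled so that $z(t)=t-1$. Then $\gamma\in B_p$ acts as an increasing homeomorphism commuting with integer translations. Its translation number is the fractional Dehn twist coefficient $c(\gamma)$ \cite{Ma}. Thus
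\begin{equation}\label{eq:twist}
c(\gamma\Delta_p^2)=c(\gamma)+1,\qquad |z^b\gamma^m(t)-t|\ge |m\,c(\gamma)-b|-1 .
\end{equation}

For a cusp $v$, let $z_v$ generate its stabiliser in $F$. For $x,y\in S^1\smallsetminus\{v\}$, let $\delta_v(x,y)$ be the least integer $i\ge0$ such that $y$ lies between $z_v^{-i}x$ and $z_v^ix$. This family of metrics is $G$-invariant, and $\delta_o(x,y)=\lceil|x-y|\rceil$.

\begin{lemma}\label{lem:axioms}
Let $v,x,y$ be distinct cusps. If $\delta_v(x,y)>2$, then $\delta_x(v,y)\le1$. For given $x$ and $y$, only finitely many $v$ satisfy $\delta_v(x,y)>2$.
\end{lemma}

\begin{proof}
Normalise so that $v=\infty$, $x=0$ and $z_v$ is a unit translation. Then $z_x(t)=t/(mt+1)$, where $|m|\ge1$ by Shimizu's lemma. In the coordinate $1/(mt)$, the map $z_x$ is a unit translation and $v$ is the origin. If $\delta_v(x,y)>2$, then $|y|>2$, so $\delta_x(v,y)=\lceil 1/|my|\rceil\le1$.

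In this case the geodesic from $x$ to $y$ also enters the open horoball of height one at $v$. Since $|m|\ge1$, these horoballs are disjoint for distinct cusps, and they form a locally finite family. The part of the geodesic outside the horoballs at $x$ and $y$ is compact, so it meets finitely many.
\end{proof}

Lemma~\ref{lem:axioms} verifies the projection axioms (P0)--(P4) of \cite{BBFS}, with constant $2$, for the metric spaces $(S^1\smallsetminus\{v\},\delta_v)$ and the projections $\pi_v(x)=x$. Theorem~4.1 of that paper therefore gives the following, with $\theta=22$. There is a $G$-invariant family of integer valued functions $d_v(x,y)$, defined for cusps $x,y\ne v$, which are symmetric, satisfy the triangle inequality, and have these properties:
\begin{enumerate}
\item[(A1)] $|d_v-\delta_v|\le4$; in particular $d_v(x,x)\le\theta$.
\item[(A2)] For given $x$ and $y$, only finitely many $v$ satisfy $d_v(x,y)>\theta$.
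\item[(A3)] If $d_v(x,y)>\theta$, then $v\equiv_x y$.
\end{enumerate}
Here $v\equiv_x y$ means that $v,y\neq x$ and that the functions $d_x(v,\cdot)$ and $d_x(y,\cdot)$ are \emph{equal}. We call $d_v(x,y)$ the \emph{angle} at $v$.

\subsection{Intervals and triangles}

Put $T=2\theta$. For cusps $x,y$ define
\[
I(x,y)=\{v\in V\smallsetminus\{x,y\}: d_v(x,y)>T\},\qquad
\omega(x,y)=\sum_{v\in I(x,y)}d_v(x,y).
\]
Only cusps in $V$ are counted. Declaring $u<v$ when $u\in I(x,v)$ gives a total order on $I(x,y)$, which is reversed when $x$ and $y$ are exchanged \cite[Lemma~2.2, Proposition~2.3]{BBFS}. The next two lemmas are variants of statements in \cite{BBFS}.

\begin{lemma}\label{lem:concat}
\begin{enumerate}
\item If $v\in I(x,y)$, then $I(x,y)$ is the concatenation of $I(x,v)$, $v$ and $I(v,y)$. Moreover $v\equiv_u y$ for $u\in I(x,v)$, and $v\equiv_u x$ for $u\in I(v,y)$.
\item If $y_i\in I(y_{i-1},y_{i+1})$ for $1\le i\le M$, then $I(y_0,y_{M+1})$ is the concatenation
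\[
I(y_0,y_1),\ y_1,\ I(y_1,y_2),\ \dots,\ y_M,\ I(y_M,y_{M+1}).
\]
The angle at $y_i$ is $d_{y_i}(y_{i-1},y_{i+1})$, and the angle at $u\in I(y_i,y_{i+1})$ is $d_u(y_i,y_{i+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (A3), $y\notin I(x,v)$ and $x\notin I(v,y)$. For $u\ne x,v,y$, one of $d_v(u,y)$ and $d_v(x,u)$ exceeds $\theta$. In the first case $v\equiv_u y$, so $d_u(x,y)=d_u(x,v)$ and $d_u(v,y)\le\theta$. The second case is symmetric. This gives the decomposition and the equivalences. The orders agree, because $I(x,u)=I(x,v)\sqcup\{v\}\sqcup I(v,u)$ for $u\in I(v,y)$.

(2) If $y_{i-1}\in I(y_0,y_i)$, then $y_0\equiv_{y_i}y_{i-1}$, and so $y_i\in I(y_0,y_{i+1})$. Now use (1) and induction.
\end{proof}

Given three cusps $x,y,w$, put $A_x=\{v\in I(x,y): y\equiv_v w\}$. This set is symmetric in $y$ and $w$, and it is disjoint from $I(y,w)$. Define $A_y$ and $A_w$ in the same way.

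\begin{lemma}\label{lem:triangle}
Both $A_x$ and $I(x,y)\cap I(x,w)$ are common initial segments of $I(x,y)$ and $I(x,w)$. At most one cusp lies in all three intervals. The interval $I(x,y)$ consists of $A_x$, then at most two further elements, then $A_y$ in reverse order.
\end{lemma}

We call these further elements \emph{exceptional}.

\begin{proof}
If $v\in I(x,y)\cap I(x,w)$, then $I(x,v)$ is an initial segment of both intervals, and $y\equiv_u v\equiv_u w$ for every $u\in I(x,v)$. So $I(x,v)\subset A_x$. This proves the first assertion. It also shows that only the last element of $I(x,y)\cap I(x,w)$ can lie in $I(y,w)$.

The sets $A_x$ and $A_y\subset I(y,w)$ are disjoint. It remains to show that if $u<v<u'$ in $I(x,y)$, then $u\in A_x$ or $u'\in A_y$. We have $y\equiv_u v$, which settles the case $v=w$. Otherwise, by symmetry, we may assume that $d_v(x,w)>\theta$. As $u\equiv_v x$, we get $d_v(u,w)>\theta$. Hence $v\equiv_u w$, and $u\in A_x$.
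\end{proof}

Write $d_v^+$ for $d_v$ when this exceeds $T$, and for $0$ otherwise. For $v\in I(x,w)$ with $v\ne y$ we obtain
\begin{equation}\label{eq:flow}
d_v(x,w)\le d^+_v(x,y)+d^+_v(y,w)+
\begin{cases}2T&\text{if $v$ is exceptional,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Summing over $v$ gives
\begin{equation}\label{eq:omega}
\omega(x,w)\le\omega(x,y)+\omega(y,w)+4T\qquad\text{if } y\notin I(x,w).
\end{equation}
The condition always holds for $y\in X$. For $g\in G$ put $\omega(g)=\omega(\xi,g\xi)$. Then $\omega(g)+4T$ is subadditive, so $\omega$ grows at most linearly on products of elements from any finite subset of $G$.

\section{Removing the braid axis}\label{sec:axis}

\subsection{The lifting theorem}

Let $\gamma\in B_p$ close to a knot $K$, and put $c=c(\gamma)$. A \emph{meridian} in $\Gamma$ is a conjugate of some $x_i^{\pm1}$. An element of $\Gamma$ is \emph{axial} if it fixes a point of $V$, that is, if it is conjugate to some $z^b\gamma^m$. Let $\lk\colon\Gamma\to\Z$ be the linking number with $K$, so that $\lk(x_i)=1$ and $\lk(z^b\gamma^m)=pb$.

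A \emph{factorisation} of $g\in\Gamma$ is an expression $g=e_1\cdots e_r$ in which each factor is a meridian or is axial. Its \emph{cost} is $\sum_i|\lk(e_i)|$. If $\|g\|_K\le k$, then $g$ has a factorisation of cost at most $k$, consisting of meridians and conjugates of $\gamma^{\pm1}$.

\begin{theorem}\label{thm:lift}
There is a constant $C_0$, depending only on $p$, with the following property. If $|c|\ge C_0$, $g\in\Gamma$ and $\|g\|_K\le k$, then $g$ has a factorisation of cost at most $k$ with at most $k$ factors in $F$ and at most
\[
C_0\,\frac{k+\omega(g)}{|c|}
\]
factors outside $F$.
\end{theorem}

\begin{proof}
We may assume $g\neq1$. Among the factorisations of cost at most $k$, choose one with the least number $r$ of factors. Let $h$ be the number of factors outside $F$. No factor is trivial, so each factor in $F$ has positive cost. Hence there are at most $k$ of these, and $r\le k+h$.

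Let $\Sigma$ be a disc with $r$ holes, with outer boundary $\partial_0$ and inner boundary circles $\partial_1,\dots,\partial_r$. Put one vertex on each circle. Join the vertex on $\partial_0$ to the others by arcs $\alpha_1,\dots,\alpha_r$ with disjoint interiors. These determine generators of $\pi_1(\Sigma)$, and we define $\rho\colon\pi_1(\Sigma)\to\Gamma$ by sending the $i$th generator to $e_i$. The minimality of $r$ implies:
\begin{enumerate}
\item[($*$)] No simple closed curve that surrounds two or more holes has axial image under $\rho$.
\end{enumerate}
Indeed, the part of $\Sigma$ outside such a curve would give a factorisation with fewer factors. Its cost would be no greater, because $\lk$ is a homomorphism.

Complete the $\alpha_i$ and the boundary circles to a triangulation of $\Sigma$ with no new vertices. It has $3r-1$ triangles. In the universal cover $\widetilde\Sigma$, choose lifts $\widetilde\alpha_i$ with a common initial vertex. Label that vertex by $\xi$, and label the other end of $\widetilde\alpha_i$ by a cusp $y_i\in X$, chosen as follows.
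\begin{itemize}
\item If $e_i$ is a meridian, $y_i$ is its fixed point.
\item If $e_i$ is axial, write $e_i=fz^{b_i}\gamma^{m_i}f^{-1}$ with $f\in F$, and put $u_i=fo$. Take $y_i=fz^l\xi$, where $l$ is chosen so that $d_{u_i}(\xi,y_i)\le5$. Thus $u_i\notin I(\xi,y_i)$.
\end{itemize}
Extend the labelling $\rho$-equivariantly to all vertices of $\widetilde\Sigma$.

On an edge whose ends are labelled $x$ and $y$, place one \emph{mark} for each $v\in I(x,y)$, in order. Give it the label $v$ and the \emph{weight} $d_v(x,y)$. In each triangle, connect the marks that have the same label. By Lemma~\ref{lem:triangle} this can be done with disjoint arcs and at most one tripod. Doing so equivariantly, we obtain a graph $\tau$ embedded in $\Sigma$. Each component of its preimage in $\widetilde\Sigma$ carries a single label.

We next list the marks on the boundary. Those on $\partial_0$ have total weight $\omega(g)$. The circle $\partial_i$ lifts to an edge with ends labelled $y_i$ and $e_iy_i$, so it has no marks if $e_i$ is a meridian. If $e_i$ is axial, then \eqref{eq:twist} and (A1) give
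\begin{equation}\label{eq:angle}
d_{u_i}(y_i,e_iy_i)\ge |m_i||c|-|b_i|-5 .
\end{equation}
If $u_i\in I(y_i,e_iy_i)$, we call the corresponding mark \emph{principal}. Put $\omega_0=\omega(\xi,o)$, so that $\omega(y_i,u_i)=\omega(u_i,e_iy_i)=\omega_0$. By Lemma~\ref{lem:concat} or by \eqref{eq:omega}, the non-principal marks on $\partial_i$ have total weight at most $2\omega_0+4T$.

\begin{claim}
A component $\sigma$ of $\tau$ that contains a principal mark is a tree, and it contains no other principal mark.
\end{claim}

Suppose that $\sigma$ contains the principal mark of $\partial_i$. Pull the ends of $\sigma$ at non-principal boundary marks slightly into the interior. Then adjoin every circle $\partial_j$ whose principal mark lies on $\sigma$, and call the result $\sigma^+$. Since $e_j$ fixes $u_j$, all principal marks on a lift of $\partial_j$ have the same label. So each component of the preimage of $\sigma^+$ carries a single label, and every loop in $\sigma^+$ has axial image.

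In particular this applies to the outermost boundary curve of a regular neighbourhood of $\sigma^+$. By ($*$), that curve surrounds no hole other than $\partial_i$. Hence $\sigma$ contains just one principal mark, and a simple cycle in $\sigma$ surrounds either no hole or only $\partial_i$.

A cycle surrounding no hole would lift to a closed curve in $\widetilde\Sigma$. The lift would cross some edge exactly once, as each label occurs at most once on an edge. This is impossible, since every interior edge separates $\widetilde\Sigma$.

A cycle surrounding only $\partial_i$ would cobound an annulus with $\partial_i$, and this annulus would contain a path in $\sigma$ from the principal mark to the cycle. Lift the annulus to the strip containing the end of $\widetilde\alpha_i$. The far side of the strip has label $u_i$, and $\widetilde\alpha_i$ must cross it. This contradicts $u_i\notin I(\xi,y_i)$, and proves the claim.

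Root each of these trees at its principal mark. Every mark of the tree, apart from the non-principal boundary marks, has a triangle on its side away from the root. Apply \eqref{eq:flow} in that triangle; this is allowed because the vertex labels lie in $X$ and the labels of marks lie in $V$. Summing over the tree, we find that the weight of the root is at most the total weight of the other boundary marks of the tree, plus $2T$ for each exceptional mark used. A triangle has at most six exceptional marks. Therefore the principal marks have total weight at most
\[
\omega(g)+(2\omega_0+4T)r+36Tr .
\]
An axial factor without a principal mark has $d_{u_i}(y_i,e_iy_i)\le T$. Now sum \eqref{eq:angle} over all axial factors. We have $\sum|b_i|\le k$, and $m_i\ne0$ for each of the $h$ factors outside $F$. With $C=2\omega_0+41T+5$, we obtain
\[
h|c|\le\omega(g)+k+C(k+h).
\]
The theorem follows with $C_0=2C+2$.
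\end{proof}

\subsection{Exact splitting numbers}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $L=K\cup A$ be the closure of $w\gamma$, where $A$ is formed by the last strand. Deleting a letter $x_i^{\pm1}$ from a word for $w$ is a crossing change between $K$ and $A$. So $\spl(L)\le\|w\|$ by Lemma~\ref{lem:matching}.

For the converse we may assume $w\ne1$. In the group of $K$, the component $A$ represents the image of $w$. Put $k=\|w\|_K$, so that $k\le|w|$. By \eqref{eq:omega}, $\omega(w)$ is at most a constant times $|w|$. If $C$ is large enough, Theorem~\ref{thm:lift} therefore gives a factorisation of $w$ of cost at most $k$ with no factor outside $F$. An axial factor in $F$ is conjugate to some $z^b$, which is a product of $p|b|$ meridians. Hence $\|w\|\le k$, and $k\le\spl(L)$ by Lemma~\ref{lem:homotopy}.
\end{proof}

The proof shows that the splitting number is realised in the diagram given by any word for $w$.

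\subsection{An example}

Take $p=2$ and $\gamma=\sigma_1^{2j+1}$, so that $K$ is the torus knot $T(2,2j+1)$ and $c(\gamma)=j+\frac12$. Let
\[
w=x_1^mx_2^mx_1^{-m}x_2^{-m}.
\]
Any matched pair of letters $x_1^{\pm1}$ is interlaced with any matched pair of letters $x_2^{\pm1}$. So one of the two kinds of letter is left entirely unmatched, and $\|w\|=2m$. For $j\ge4Cm$, the closed $3$-braid $w\gamma$ therefore has splitting number exactly $2m$. Yet its linking number is zero, and by Lemma~\ref{lem:pair} it is six band moves from the split union of its components, whatever the value of $m$.

\section{Random braids}\label{sec:random}

Call an element of $G$ \emph{elliptic} if it fixes a cusp. Let $\el(g)$ be the least number of elliptic elements with product $g$. The function $\el$ is conjugation invariant, so inserting an elliptic element anywhere in a product changes it by at most one. Meridians and axial elements are elliptic, so Theorem~\ref{thm:lift} gives
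\begin{equation}\label{eq:el}
\el(g)\le 2\|g\|_K+C_0\,\frac{\omega(g)}{|c(\gamma)|}
\qquad\text{for $g\in\Gamma$, if $|c(\gamma)|\ge C_0$.}
\end{equation}
The left side is defined in the fixed group $G$. We show that it grows linearly for the element \eqref{eq:a} of a random braid.

\subsection{The word of angles}

The following is a non-commutative version of R.~Brooks's counting quasimorphisms \cite{Br}; compare \cite{HS}. Let $H$ be the free product of groups of order two with generators $s$ and $t_\lambda$, for integers $\lambda>T$. Let $\nu$ be the conjugation invariant norm on $H$ given by Lemma~\ref{lem:matching}. If the angles along $I(x,y)$ are $\lambda_1,\dots,\lambda_m$, in order, put
\[
\Phi(x,y)=s\,t_{\lambda_1}\,s\,t_{\lambda_2}\cdots s\,t_{\lambda_m}\,s .
\]
Then $\Phi$ is $G$-invariant and $\Phi(y,x)=\Phi(x,y)^{-1}$. Put $\phi(g)=\Phi(\xi,g\xi)$.

\begin{lemma}\label{lem:quasi}
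There is a constant $C_1$ such that $\nu(\phi(g))\le C_1(\el(g)+1)$ for all $g\in G$.
\end{lemma}

\begin{proof}
For any three cusps, Lemma~\ref{lem:triangle} gives $\Phi(x,y)=P_xE_{xy}P_y^{-1}$, and likewise for the other two sides. Here $P_x$ records the angles along $A_x$, and $E_{xy}$ has at most five letters. Hence $\nu(\Phi(x,y)\Phi(y,w)\Phi(w,x))\le15$. It follows that
\[
\nu\big(\phi(g)\phi(g')\phi(gg')^{-1}\big)\le15,\qquad \phi(g^{-1})=\phi(g)^{-1}.
\]
So conjugating $g$ changes $\nu(\phi(g))$ by at most $30$. If $g$ fixes $\xi$, then $\phi(g)=s$. If $g$ fixes $o$, then $I(\xi,g\xi)$ has at most $2|I(\xi,o)|+2$ elements, by Lemma~\ref{lem:triangle}. Thus $\nu\circ\phi$ is bounded on elliptic elements, and the lemma follows by induction on $\el(g)$.
\end{proof}

\subsection{Resampling the walk}

Fix $S\subset\{1,\dots,n\}$ with $p=|S|\ge2$, and fix $j\notin S$. The \emph{state} of the walk at time $i$ is the pair $(S\beta_i,j\beta_i)$. For each possible state $(S',j')$, choose pure braids $Z,Y\in B_n$ in which only the strand at $j'$ moves, such that
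\[
Z[S',j']=z,\qquad Y[S',j']=x_1 .
\]

The identity is a product of $e$ elements of the support of $\mu$, for some $e\ge1$. Every $e$th power is a product of a multiple of $e$ such elements, and we can pad with the identity. So there are $l_0\ge1$ and $0<\eta<1$ such that $\mu^{*l_0}$ gives mass at least $\eta$ to $1$, to $\Delta_n^{2e}$, and to all the braids $Z^e$ and $Y^e$.

We will generate the walk in blocks, using a coin to decide whether a block is drawn from a special family. This is a standard device; see for example \cite{Go}. We say that an event is \emph{almost certain} if its complement has probability exponentially small in $N$.

\begin{lemma}\label{lem:fdtc}
For each $c_0$, the probability that $|c(\beta_N[S])|\le c_0$ is $O(N^{-1/2})$.
\end{lemma}

\begin{proof}
Use blocks of length $l_0$. With probability $\eta$, let a block be $1$ or $\Delta_n^{2e}$, with equal chances. Otherwise draw it from the law that makes the total equal to $\mu^{*l_0}$. Almost certainly the number $M$ of blocks of the first kind is at least $\eta N/2l_0$. Condition on their positions and on all the other steps. As $\Delta_n^2$ is central and restricts to $\Delta_p^2$, equation \eqref{eq:twist} shows that $c(\beta_N[S])$ is a constant plus $eB$, where $B$ is binomial with parameters $M$ and $\frac12$. Each value of $B$ has probability $O(M^{-1/2})$.
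\end{proof}

\begin{proposition}\label{prop:linear}
There is $\varepsilon>0$ such that the following is almost certain: if $S$ is a cycle of the permutation of $\beta_N$, then the element $a$ of \eqref{eq:a} satisfies $\el(a)\ge\varepsilon N$.
\end{proposition}

\begin{proof}
Let $r$ be a large integer, to be chosen at the end. The constants $C_i$ below do not depend on $r$. We take $N$ large in terms of $r$.

\smallskip\noindent\emph{Step 1: independent twists.}
Put $l=(2r+1)l_0$ and $\kappa=\eta^{2r+1}$. For each state, every braid
\[
Z^{em}Y^eZ^{em'},\qquad 1\le m,m'\le r,
\]
has $\mu^{*l}$-mass at least $\kappa$. So we can generate the walk in blocks of length $l$ as follows. With probability $\kappa$ a block is a \emph{site}: it is a braid of this form for the current state, with $m$ and $m'$ independent and uniform. Otherwise it is drawn from the law, depending on the state, that makes the total equal to $\mu^{*l}$.

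Almost certainly there are at least $M=\lfloor\kappa N/2l\rfloor$ sites. Condition on everything except the exponents $m_i,m_i'$ of the first $M$ sites. Sites are pure braids, so these exponents do not affect the states, and they remain independent and uniform. The permutation of $\beta_N$ is now fixed, and we may assume that $S$ is one of its cycles.

At a site, only the strand that started at $j$ moves. So the exponents affect only the first factor of \eqref{eq:a}, and
\[
a=g_0\,z^{em_1}g_1\cdots z^{em_M}g_M,\qquad g_i=x_1^e\,z^{em_i'}h_i\quad(i\ge1),
\]
where $g_0$ and the $h_i$ are fixed elements of $G$.

\smallskip\noindent\emph{Step 2: removing cancellation.}
The equation $g_io=o$ says that $z^{em_i'}h_io=x_1^{-e}o$. Since $x_1^{-e}o\neq o$ and $\langle z\rangle$ acts freely on $S^1\smallsetminus\{o\}$, it holds for at most one value of $m_i'$. Whenever it holds, replace $g_i$ by $x_1g_i$. Almost certainly there are at most $2M/r$ such insertions. Now condition on the $m_i'$ as well. We have $g_io\ne o$ for $i\ge1$.

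Put $o_0=o_M=\xi$, and $o_i=o$ for $0<i<M$. For $1\le i\le M$ define
\[
\lambda_i(m)=d_o\big(g_{i-1}^{-1}o_{i-1},\ z^{em}g_io_i\big).
\]
By (A1), $\lambda_i(m)$ is within $5$ of $|em+t|$, for a real number $t$ depending on $i$. So $\lambda_i$ takes each value at most $22$ times, and $\lambda_i(m)\le T$ for at most $2T+11$ integers $m$. Call $i$ \emph{bad} if $\lambda_i(m_i)\le T$. For each bad $i$, increase $m_i$ by at most $2T+11$ so that $\lambda_i(m_i)>T$. Almost certainly there are at most $2(2T+11)M/r$ bad indices.

Let $a'$ be the resulting element. We have inserted at most $C_3M/r$ elliptic elements, where $C_3=4T+24$, and so
\begin{equation}\label{eq:repair}
\el(a')\le\el(a)+C_3M/r .
\end{equation}
Condition on the set of bad indices and on their exponents. Suppose $r\ge2C_3$. Then at least $M/2$ indices are not bad. Their exponents are independent, and each is uniform on a set with at least $r/2$ elements.

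Apply Lemma~\ref{lem:concat}(2) to the cusps
\[
y_0=\xi,\qquad y_i=g_0z^{em_1}g_1\cdots z^{em_{i-1}}g_{i-1}o\quad(1\le i\le M),\qquad y_{M+1}=a'\xi .
\]
The angle at $y_i$ is $\lambda_i(m_i)$, and the angles along $I(y_i,y_{i+1})$ do not depend on the exponents. Hence the word $\phi(a')$ has a fixed length $R$. All its letters are fixed, except for at least $M/2$ \emph{free} letters $t_{\lambda_i(m_i)}$ in fixed positions. The free letters are independent, and each takes any given value with probability at most $44/r$.

Every block is a product of $l$ elements of the support of $\mu$. So $a'$ is a product of at most $(n+2T+12)N$ elements from the finite set consisting of $x_1$, $z^e$ and the $b[S',j']$ with $b$ in the support. By \eqref{eq:omega}, it follows that $R\le C_2N$.

\smallskip\noindent\emph{Step 3: counting matchings.}
Put $C_4=C_1(C_3+2)$ and $k=\lfloor C_4M/r\rfloor$. Suppose $r\ge4C_4$, so that $k\le M/4$. If $\nu(\phi(a'))\le k$, then $\phi(a')$ has a matching with at most $k$ unmatched letters.

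A matching is determined by saying which letters are unmatched, which open a pair, and which close one. Adjacent letters of $\phi(a')$ are different, so an opening letter is never directly followed by a closing letter. Between unmatched letters we therefore see a run of closing letters and then a run of opening letters. So a matching with $k'$ unmatched letters is determined by $2k'+2$ run lengths, and the number of patterns to consider is at most
\[
(k+1)\binom{R+2k+1}{2k+1}\le (k+1)\Big(3+\frac{3R}{2k+1}\Big)^{2k+1}.
\]
We have $N\le4lM/\kappa$ and $2k+1\ge C_4M/r$. Thus $R/(2k+1)\le 4C_2rl/(C_4\kappa)$, and the logarithm of this bound is at most a constant times $r$. As $2k+1\le3C_4M/r$, the number of patterns is at most $\exp(C_5M)$.

Fix one pattern. At least $M/4$ free letters are matched, so at least $M/8$ pairs contain a free letter. Choose one free letter in each such pair, and condition on all the other letters. Each chosen letter must equal its partner, so the pattern is a matching with probability at most $(44/r)^{M/8}$.

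Now choose $r$ so large that also $(44/r)^{1/8}\le\exp(-C_5-1)$. Then $\nu(\phi(a'))\le k$ with probability at most $\exp(-M)$. Otherwise $\nu(\phi(a'))>C_4M/r$, and Lemma~\ref{lem:quasi} and \eqref{eq:repair} give
\[
\el(a)\ge 2M/r-1\ge \kappa N/4lr. \qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The upper bound holds because $L_N$ has a diagram with $O(N)$ crossings.

If $L_N$ is not a knot and $\beta_N$ is not pure, then the permutation of $\beta_N$ has a cycle $S$ with $2\le|S|<n$. Choose $j\notin S$. There are finitely many pairs $(S,j)$, so we may consider one at a time. Let $K$, $A$, $\gamma$ and $a$ be as in \eqref{eq:a}. By \eqref{eq:omega} we have $\omega(a)\le C'N$ for a constant $C'$.

Take $\varepsilon$ from Proposition~\ref{prop:linear}, and put $c_0=\max(C_0,\,2C_0C'/\varepsilon)$. By that proposition and Lemma~\ref{lem:fdtc}, outside an event of probability $O(N^{-1/2})$ we have both $\el(a)\ge\varepsilon N$ and $|c(\gamma)|\ge c_0$. Then \eqref{eq:el} and Lemma~\ref{lem:homotopy} give
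\[
\spl(L_N)\ge\|a\|_K\ge\tfrac12\Big(\varepsilon N-\frac{C_0C'N}{c_0}\Big)\ge\frac{\varepsilon N}{4}. \qedhere
\]
\end{proof}

The proof gives a little more. With high probability, linearly many crossing changes are needed between \emph{every} component with at least two strands and \emph{every} other component.

\section{Comparison with four-dimensional bounds}\label{sec:four}

The argument below is the one used for two-bridge knots by S.~Baader, A.~Kjuchukova, L.~Lewark, F.~Misev and A.~Ray \cite{BKLMR}.

\begin{proposition}\label{prop:bands}
Suppose that the measure $\mu$ of Theorem~\ref{thm:random} is symmetric. Then, almost surely, $L_N$ can be turned into the split union of its components by $o(N)$ band moves.
\end{proposition}

\begin{proof}
It suffices to show that, for every nonempty $S\subset\{1,\dots,n\}$, the closure of $\beta_N[S]$ is $o(N)$ band moves from an unlink. We can then apply this to the whole braid and to each component.

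Cut the walk into blocks of a fixed length $m$. To each block attach the pair $(S',b)$, where $b$ is its value and $S'$ is the position of the strands from $S$ at its start. The sets $S'$ form a finite Markov chain with symmetric transition matrix, so the uniform measure on its communicating class is stationary. By the ergodic theorem, the pairs $(S',b)$ and $(S'b,b^{-1})$ occur with the same asymptotic frequency. They contribute mutually inverse factors to $\beta_N[S]$.

Thus all but $o(N)$ of the nontrivial factors can be grouped into inverse pairs. Lemma~\ref{lem:pair} deletes these with at most $nN/m$ band moves. The remaining factors have $o(N)$ crossings, and each crossing is removed by one band move. Since $m$ is arbitrary, the result follows.
\end{proof}

Consequently, any invariant that changes by a bounded amount under a band move, such as a Levine--Tristram signature or the Rasmussen invariant, differs by $o(N)$ between $L_N$ and the split union of its components. In contrast, by Theorem~\ref{thm:random}, a linear number of crossing changes is needed with high probability, unless $L_N$ is a knot or $\beta_N$ is pure.

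\end{document}
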